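\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\begin{document}
\jl{1}
\title[Lorentz invariant NCQFT for arbitrary noncommutativity]
{Lorentz invariance, unitarity and UV-finiteness of QFT
for arbitrary noncommutativity and arbitrary localization states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean value scalar field theory on noncommutative spacetime is extended from
coherent states with a single parameter $\theta$ to arbitrary states and to any
constant $\theta^{\mu\nu}\neq0$, of any rank. A state with a Lorentz invariant
propagator always exists, and every such state gives a UV finite theory at all
loops. In even dimension each graph is bounded, with sharp constant one, by its
Gaussian value at zero momentum. The theory is unitary to all orders if and only
if the coordinates have all exponential moments. A sharp bound on the purity of
the state is obtained. Above two dimensions, the only pure states giving a
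Lorentz invariant and unitary theory are coherent states with a single $\theta$.
\end{abstract}
\maketitle

Noncommutative (NC) coordinates entered quantum field theory (QFT) with the hope
that the length they carry would remove ultraviolet (UV) divergences at no cost
to Lorentz invariance \cite{snyder}. A gravitational argument for them was given
later in \cite{dfr}. Theories built on the $\ast$-product did not meet that hope.
Their planar graphs still diverge \cite{filk}, their non-planar graphs develop
infrared (IR) singularities \cite{mrs}, and the usual Feynman rules violate
unitarity when time is noncommutative \cite{gm}. Taking mean values in optimally
localized states does give a finite theory, but the construction of \cite{bdfp}
is not Lorentz invariant.

Smailagic and Spallucci \cite{ss} obtained the three properties together. They
split an even dimensional Euclidean spacetime into NC planes with parameters
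$\theta_i$ and take mean values in coordinate coherent states. This damps the
propagator by a Gaussian, which is Lorentz invariant when all the $\theta_i$
coincide. They verify the optical theorem for a one-loop graph. Cutting rules to
all orders are now available for entire, suitably decaying form factors
\cite{ae,ps,ct,bm}, and cover this Gaussian. Those works take the form factor as
given. They do not tell us which form factors NC coordinates can produce, or
whether the restrictions made in \cite{ss} are needed.

In this paper we allow any constant commutator matrix and any state of the
coordinates, and go beyond \cite{ss} in three directions.\\
First, we show that Lorentz invariance can always be achieved, and that it
\textit{implies} UV finiteness at all loops. One NC plane is enough, and no
regularity of the state is assumed. In even dimension we find the exact maximum
of every Feynman graph over all states with an invariant propagator (Theorem 1).\\
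Second, we give a necessary and sufficient condition on the state for unitarity
to all orders (Theorem 2).\\
Third, we find how mixed the state must be when the $\theta_i$ differ
(Theorem 3), and prove that above two dimensions the model of \cite{ss} is the
only Lorentz invariant and unitary one based on a pure state (Theorem 4).\\

Consider $D\ge2$ hermitian coordinates with
\begin{equation}
[\,\hat x^\mu,\hat x^\nu\,]=i\,\theta^{\mu\nu},
\label{comm}
\end{equation}
where $\Theta=(\theta^{\mu\nu})$ is a non-zero real antisymmetric
matrix.\footnote{As in \cite{ss}, the theory is defined in Euclidean signature.
Lorentz invariance means $O(D)$ invariance of the Green functions, whose external
momenta are continued to Minkowski space at the end.} A rotation brings $\Theta$
to block-diagonal form, with parameters
\[
\theta\equiv\theta_1\ge\theta_2\ge\dots\ge\theta_d\ge0,\qquad
d=\lfloor D/2\rfloor .
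\]
We write $\vec p_i$ for the projection of $p$ on the $i$-th plane. Equation
(\ref{comm}) is understood in Weyl form: the unitaries $W(p)=e^{ip\cdot\hat x}$
are strongly continuous and satisfy $W(p)W(q)=e^{-ip\Theta q/2}\,W(p+q)$.

A state $\rho$ of the coordinates is specified by its mean plane wave
\begin{equation}
\chi(p)=\mathrm{Tr}\,\rho\,W(p),\qquad \bar\chi(p)=\chi(-p),\qquad |\chi|\le1 .
\end{equation}
Translating the state by $y$ multiplies $\chi$ by $e^{ip\cdot y}$. The mean field
$\phi(y)$ is obtained by using $e^{ip\cdot y}\chi(p)$ in place of the plane waves
of a free field of mass $m>0$ \cite{dfr,ss}. Its propagator is
\begin{equation}
G(p)=\frac{F(p)}{p^2+m^2},\qquad F(p)=\chi(p)\chi(-p)=|\chi(p)|^2 .
\label{prop}
\end{equation}
The interaction is any real polynomial in $\phi(y)$. Coherent states give
$F=\exp(-\frac12\sum_i\theta_i\vec p_i^{\,2})$, as in \cite{ss}. We call a state
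\textit{admissible} if its propagator is Lorentz invariant, that is, if
$F(p)=\Phi(p^2)$. Nothing is required of the phase of $\chi$.

An admissible state exists for every $\Theta$, by an elementary construction. In
each plane with $\theta_i>0$ take the thermal oscillator state with mean
occupation $\bar n_i=(\theta/\theta_i-1)/2$. Its mean plane wave is
$\exp[-(2\bar n_i+1)\theta_i\vec p_i^{\,2}/4]$. Give each commuting coordinate a
Gaussian distribution of variance $\theta/2$. The product state $\rho_*$ has
\begin{equation}
\chi_*(p)=e^{-\theta p^2/4},\qquad G_*(p)=\frac{e^{-\theta p^2/2}}{p^2+m^2}.
\label{star}
\end{equation}
Thus the invariant propagator of \cite{ss} needs neither equal parameters nor a
NC time.

To control \textit{all} admissible states we use the quantum Bochner theorem
\cite{klm}. It says that the mean plane waves of (\ref{comm}) are exactly the
continuous functions $h$ with $h(0)=1$ for which all the matrices
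$h(p_k-p_j)\,e^{ip_j\Theta p_k/2}$ are positive semidefinite. Call this convex
set $\mathcal P(\Theta)$. In particular, $\mathcal P(0)$ consists of the
characteristic functions of ordinary random vectors. We need three known rules
(see \cite{narc,dp} for this calculus).

(R1) If $h\in\mathcal P(\Theta)$ and $g\in\mathcal P(\Theta')$, then
$hg\in\mathcal P(\Theta+\Theta')$ by the Schur product theorem. Also
$\bar h\in\mathcal P(-\Theta)$, and $h\circ A\in\mathcal P(A^T\Theta A)$ for any
real linear map $A$.

(R2) If $h,g\in\mathcal P(\Theta)$ and $h\bar g$ is integrable, then
$\int h\bar g\ge0$, because $h\bar g\in\mathcal P(0)$.

(R3) If $\Theta$ is invertible on $\mathbb R^{2n}$, each $h\in\mathcal P(\Theta)$
comes from a unique density matrix $\rho_h$ in the irreducible representation.
For integrable $h$,
\begin{equation}
\int h(p)\,d^{2n}p=\frac{(4\pi)^n}{\sqrt{\det\Theta}}\;\mathrm{Tr}\,\rho_h\Pi ,
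\label{parity}
\end{equation}
where $\Pi$ is the parity operator \cite{gr}. The trace lies in $[-1,1]$.

By (R1) the function $\bar\chi(p)=\chi(-p)$ belongs to both
$\mathcal P(-\Theta)$ and $\mathcal P(\Theta)$. Hence
\begin{equation}
F\in\mathcal P(0)\cap\mathcal P(2\Theta).
\label{both}
\end{equation}
Likewise $\chi\chi_*$ is the characteristic function of an ordinary random vector
$\xi$. For each $p$, the variable $p\cdot\xi$ is distributed as $p\cdot\hat x$
plus an independent centred Gaussian. A first consequence is
\begin{equation}
F(p)=e^{-\theta p^2/2}\quad\Longrightarrow\quad
\rho\ \mbox{is a translate of}\ \rho_* .
\label{cramer}
\end{equation}
Indeed, by Cram\'er's theorem \cite{lukacs} a sum of two independent variables is
Gaussian only if both are. Applied to $\chi(\tau p)\chi(-\tau p)$ as a function
of $\tau$, it gives $\chi(p)=\exp(i\langle p\cdot\hat x\rangle-\theta p^2/4)$,
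and $\langle p\cdot\hat x\rangle=p\cdot\langle\xi\rangle$ is linear in $p$.\\

We now show that Lorentz invariance carries the largest parameter $\theta$ from
its own plane to all directions. Let $F\ge0$ be any radial element of
$\mathcal P(2\Theta)$. We test it against
\begin{equation}
g_n(p)=e^{-\theta p^2/2}\,L_n(\theta\vec p_1^{\,2}),\qquad n=0,1,2,\dots
\label{gn}
\end{equation}
where $L_n$ is the Laguerre polynomial. These functions lie in
$\mathcal P(2\Theta)$: they describe the $n$-th oscillator level in the first
plane, times the thermal or classical Gaussians used in (\ref{star}) in the other
directions. The mean of $(\vec p_1^{\,2}/p^2)^j$ over a sphere is $j!/(D/2)_j$,
with $(a)_j$ the rising factorial. So the angular average of $g_n$ is
$\ell_n(\theta p^2)$, where
\begin{equation}
\fl
\ell_n(u)=e^{-u/2}\sum_{j=0}^n\frac{(-n)_j}{(D/2)_j}\frac{u^j}{j!}
=\frac{e^{-u/2}}{N_n}\,L_n^{(D/2-1)}(u),\qquad N_n=\frac{(D/2)_n}{n!}.
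\label{ell}
\end{equation}
In particular $|\ell_n(u)|\le1$ for $u\ge0$. Since $F$ is radial, (R2) gives
\begin{equation}
\fl
w_n\equiv N_n\left(\frac\theta\pi\right)^{D/2}\int F\,\ell_n(\theta p^2)\,d^Dp
=N_n\left(\frac\theta\pi\right)^{D/2}\int F\,g_n\,d^Dp\ \ge0 .
\label{wn}
\end{equation}
The generating function of the Laguerre polynomials yields
\begin{equation}
\fl
\sum_n w_nq^n=\left[\frac{\theta}{\pi(1-q)}\right]^{D/2}
\int F(p)\,\exp\left(-\frac{1+q}{1-q}\,\frac{\theta p^2}{2}\right)d^Dp,
\qquad |q|<1 .
\label{gen}
\end{equation}
Indeed, $F$ is bounded, so the right side is holomorphic in the unit disc and may
be differentiated under the integral. For real $q$ the Gaussian weight in
(\ref{gen}) has total mass $[2/(1+q)]^{D/2}$, and it concentrates at $p=0$ as
$q\to1$. Therefore $\sum_nw_n=F(0)=1$, and $\sum_nw_n\ell_n(\theta p^2)$
converges uniformly.

The functions $\ell_n(\theta p^2)$ are orthogonal on $\mathbb R^D$, with squared
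norm $(\pi/\theta)^{D/2}/N_n$. The difference between $F$ and the series is thus
a bounded continuous radial function orthogonal to all of them. By (\ref{gen}) it
is orthogonal to all centred radial Gaussians, and it vanishes by uniqueness of
the Laplace transform. We have obtained
\begin{equation}
F(p)=\sum_{n\ge0}w_n\,\ell_n(\theta p^2),\qquad w_n\ge0,\qquad\sum_nw_n=1 .
\label{mix}
\end{equation}
Letting $q\to-1$ in (\ref{gen}), with monotone convergence in the integral, we
also get
\begin{equation}
\int F\,d^Dp=\left(\frac{2\pi}{\theta}\right)^{D/2}\sum_n(-1)^nw_n
\le\left(\frac{2\pi}{\theta}\right)^{D/2}.
\label{L1}
\end{equation}
The smaller parameters $\theta_2,\dots,\theta_d$ do not appear in these formulae,
and may all vanish.\\

Let us apply this to a connected Feynman graph $\Gamma$ with $L\ge1$ loops. Its
internal lines $e$ carry momenta $k_e=(Al)_e+P_e$. Here $l=(l_1,\dots,l_L)$ are
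the loop momenta, $A$ is the line--loop incidence matrix, and the $P_e$ are
combinations of the Euclidean external momenta. The amplitude is
\begin{equation}
I_\Gamma(P)=\int\frac{d^{DL}l}{(2\pi)^{DL}}\prod_eG(k_e),
\end{equation}
and $I^*_\Gamma(P)$ denotes the same, convergent, integral with $G_*$. All
integrands are non-negative, so we may introduce Schwinger parameters:
\begin{eqnarray}
&&I_\Gamma(P)=\int_0^\infty\prod_e\frac{ds_e}{2}\,e^{-s_em^2/2}
\int\frac{d^{DL}l}{(2\pi)^{DL}}\,H(Al+P),\label{schw}\\
&&H(k)=\prod_eF_e(k_e),\qquad F_e(k)=F(k)\,e^{-s_ek^2/2}.\nonumber
\end{eqnarray}
Fix $s_e>0$, and put $t_e=\theta+s_e$ and $M=A^T\mathrm{diag}(t_e)A$. For the
state $\rho_*$ the integral $\int H(Al)\,d^{DL}l$ equals
\begin{equation}
K=(2\pi)^{DL/2}(\det M)^{-D/2}.
\end{equation}
We compare the general case with $K$ in three steps.

The first step removes the external momenta. By (\ref{both}) we have
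$H(k)=\int e^{ik\cdot x}d\mu(x)$ for a probability measure $\mu$. Hence
\[
\int H(Al+P)\,e^{-\epsilon l^2}d^{DL}l
=\int e^{iP\cdot x}\,\gamma_\epsilon(A^Tx)\,d\mu(x),
\]
with $\gamma_\epsilon$ a positive Gaussian. This is largest at $P=0$. Letting
$\epsilon\to0$ gives $I_\Gamma(P)\le I_\Gamma(0)$.

The second step proves convergence. By (R1), $F_e$ is a non-negative radial
element of $\mathcal P(2t_e\Theta/\theta)$, so (\ref{L1}) gives
$\int F_e\le(2\pi/t_e)^{D/2}$. The Cauchy--Binet formula gives
$\det M=\sum_T\prod_{e\notin T}t_e$, summed over the $T_\Gamma$ spanning trees of
$\Gamma$. Choose the tree with the largest term. Use $F_e\le1$ on its lines, and
take the momenta of the other $L$ lines as integration variables. Then
\begin{equation}
\int H(Al)\,d^{DL}l\le\prod_{e\notin T}\left(\frac{2\pi}{t_e}\right)^{D/2}
\le T_\Gamma^{D/2}\,K .
\label{tree}
\end{equation}

The third step removes the factor $T_\Gamma^{D/2}$ when $D=2d$. The idea is to
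read the whole multi-loop integral as the mean value of one parity operator. Put
$\eta_e=\theta/t_e\in(0,1)$. From (\ref{ell}) and (\ref{mix}), by comparing
powers of $k^2$,
\begin{equation}
\fl
F_e(k)=\sum_jw^e_j\,\ell_j(t_ek^2),\qquad
w^e_j=\sum_{n\ge j}w_n{n\choose j}\eta_e^{\,j}(1-\eta_e)^{n-j}.
\label{thin}
\end{equation}
For each line the $w^e_j$ are again probabilities. Let $J$ be the block-diagonal
antisymmetric matrix with all $d$ parameters equal to one. The rotations
preserving $J$ form the group $U(d)$, which is transitive on spheres. So
$\ell_j(tk^2)$ is the $U(d)$ average of the function (\ref{gn}) with $t$ in place
of $\theta$, and belongs to $\mathcal P(2tJ)$. For any assignment
$\mathbf j=(j_e)$ of levels to the lines, (R1) now gives
\[
H_{\mathbf j}(l)\equiv\prod_e\ell_{j_e}\!\left(t_e(Al)_e^2\right)
\in\mathcal P(2M\otimes J).
\]
The matrix $2M\otimes J$ is invertible, with determinant $2^{DL}(\det M)^D$. By
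(\ref{parity}), $\int H_{\mathbf j}=K\pi_{\mathbf j}$, where
$\pi_{\mathbf j}\in[-1,1]$ is the mean parity of the corresponding state. The
function $H(Al)$ describes the mixture of these states with weights
$\prod_ew^e_{j_e}$, and is integrable by (\ref{tree}). Applying (\ref{parity}) to
it, we find
\begin{equation}
\int H(Al)\,d^{DL}l=K\sum_{\mathbf j}\pi_{\mathbf j}\prod_ew^e_{j_e}\ \le\ K .
\label{sharp}
\end{equation}

To settle the case of equality, suppose $w_0<1$. Then (\ref{thin}) gives
$w_0^e>0$ and $w^e_1>0$ for every line. Take a line $e$ lying on a loop, set
$j_e=1$, and set all other levels to zero. Since $\ell_1(u)=e^{-u/2}(1-2u/D)$, a
Gaussian integration gives
\[
\pi_{\mathbf j}=1-2t_e\,(AM^{-1}A^T)_{ee}<1 .
\]
So (\ref{sharp}) is strict for all values of the Schwinger parameters. If instead
$w_0=1$, then (\ref{cramer}) applies. Inserting these bounds in (\ref{schw}), we
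reach our first result.

\medskip\noindent\textbf{Theorem 1.} \textit{For every $\Theta\neq0$ there are
admissible states. For each of them, every connected graph with at least one loop
converges, and for all Euclidean external momenta}
\begin{equation}
0\le I_\Gamma(P)\le\left\{\begin{array}{ll}
I^*_\Gamma(0), & D\ \mbox{even},\\[3pt]
T_\Gamma^{D/2}\,I^*_\Gamma(0), & D\ \mbox{odd}.
\end{array}\right.
\label{main}
\end{equation}
\textit{For even $D$ the state $\rho_*$ attains the upper bound at $P=0$. A state
that attains it for a single graph is a translate of $\rho_*$.}
\medskip

The bound is uniform in $P$, so there is no UV/IR mixing. Lorentz invariance
cannot be dropped from the hypotheses. In $D=4$ with $\theta_2=0$, a coherent
state in the first plane with sharp values of the other two coordinates has
$F=e^{-\theta\vec p_1^{\,2}/2}$, and its tadpole diverges.\\

We turn to unitarity. Write $s=-p^2$, so that $G(s)=\Phi(-s)/(m^2-s)$. The tree
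amplitude for the exchange of one quantum is proportional to $G(s)$. In a unitary
theory whose lightest particle has mass $m$, it may be singular only for real
$s\ge m^2$, and the optical theorem requires a positive spectral weight there. We
state this without restricting the growth of $G$ at infinity. The propagator is
\textit{ghost free} if there is a locally finite positive measure $\nu$ on
$[m^2,\infty)$ such that, for every $R>m^2$,
\begin{equation}
G(s)=\int_{[m^2,R)}\frac{d\nu(t)}{t-s}+G_R(s),\qquad -R<s\le0,
\label{ghost}
\end{equation}
with $G_R$ holomorphic in $|s|<R$. Extra particles and continua of positive norm
are allowed by this definition. We call the theory \textit{unitary} if it is
ghost free and its amplitudes obey the optical theorem to all orders.

Assume (\ref{ghost}). Let $X,X'$ be independent variables, each distributed as
the component of $\hat x$ along a given unit vector, and let $Y=X-X'$. Then
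$\Phi(\tau^2)=\langle e^{i\tau Y}\rangle$. Multiplying (\ref{ghost}) by $m^2-s$
gives
\begin{equation}
\Phi(-s)=\sum_nh_ns^n-\int_{[m^2,R)}\frac{t-m^2}{t-s}\,d\nu(t),
\label{split}
\end{equation}
where the power series converges for $|s|<R$. In particular $\Phi$ is analytic at
the origin. A characteristic function analytic at the origin has all moments, and
they are given by its Taylor series \cite{lukacs}. The integral in (\ref{split})
has non-negative Taylor coefficients, so
\begin{equation}
0\le\frac{\langle Y^{2n}\rangle}{(2n)!}\le h_n .
\end{equation}
Since $R$ is arbitrary,
$\langle\cosh rY\rangle=\langle e^{rX}\rangle\langle e^{-rX}\rangle$ is finite
for all $r$. In other words,
\begin{equation}
\langle e^{a\cdot\hat x}\rangle<\infty\qquad\mbox{for all }a\in\mathbb R^D .
\label{mom}
\end{equation}

For the converse we use the theorem of Pius and Sen \cite{ps}. It concerns a real
scalar field with propagator $1/(k^2+m^2)$ and symmetric vertices
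$V^{(n)}(k_1,\dots,k_n)$. The vertices must be entire, satisfy
$V^{(n)}(k)^*=V^{(n)}(-k^*)$, and vanish exponentially when energies tend to
$\pm i\infty$ or spatial momenta tend to $\pm\infty$. Then the amplitudes,
continued from imaginary to real external energies, obey the Cutkosky rules to
all orders. After mass and wave function renormalization, $S^\dagger S=1$ holds
order by order. We show that (\ref{mom}), together with the commutator
(\ref{comm}), implies all these hypotheses.

By (\ref{mom}) the vector $\xi$ has all exponential moments. So $\chi\chi_*$, and
hence $\chi$, is entire on $\mathbb C^D$. The function
$\Phi(\zeta^2)=\langle e^{i\zeta Y}\rangle$ is entire, even, and bounded in
horizontal strips. Thus $\Phi$ is entire, and $\chi(k)\chi(-k)=\Phi(k^2)$ holds
for complex $k$. Let $u_0$ be a zero of $\Phi$; necessarily $u_0\ne0$. The
complex quadric $k^2=u_0$ is smooth, connected, and invariant under $k\to-k$. So
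$\chi(k)$ and $\chi(-k)$ vanish along it to the same generic order, and $u_0$ is
a zero of even order. Consequently
\begin{equation}
\Phi=f^2,\qquad f\ \mbox{entire with real Taylor coefficients},\qquad f(0)=1 .
\end{equation}

The decay of $f$ comes from noncommutativity. For real $\tau$, the unitary
$U=e^{i\tau\hat x^1}$ shifts the second coordinate $\hat x^2$ by a distance
$\theta|\tau|$. If $Q$ is the spectral projector on $|\hat x^2|<\theta|\tau|/2$,
then $QUQ=0$. Hence $U=(1-Q)U+QU(1-Q)$, and the Schwarz inequality gives
\[
\Phi(\tau^2)=|\langle U\rangle|^2\le4\,\langle1-Q\rangle\le C_a\,e^{-a|\tau|}
\]
for every $a>0$, by (\ref{mom}). Next, consider
\[
\Phi(\zeta^2)\,\exp\left(a\zeta+\frac{ia\zeta^2}{4b}\right),\qquad
0\le\mathrm{Im}\,\zeta\le2b .
\]
The second factor has modulus
$\exp[a\,\mathrm{Re}\,\zeta\,(1-\mathrm{Im}\,\zeta/2b)]$. The product is bounded
on both edges of the strip and grows at most exponentially inside. It is
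therefore bounded, by the Phragm\'en--Lindel\"of principle. Using evenness and
reality, we get $|\Phi(\zeta^2)|\le Ce^{-a|\mathrm{Re}\,\zeta|/2}$ for
$|\mathrm{Im}\,\zeta|\le b$.

Now let $k$ be a complex Euclidean momentum with $|\mathrm{Im}\,k|\le b$, and
write $k^2=\zeta^2$. Then
$2(\mathrm{Im}\,\zeta)^2=|k^2|-\mathrm{Re}\,k^2\le2b^2$ and
$(\mathrm{Re}\,\zeta)^2\ge|\mathrm{Re}\,k|^2-b^2$. It follows that, for all
$a,b>0$,
\begin{equation}
|f(k^2)|\le C_{a,b}\,e^{-a|\mathrm{Re}\,k|},\qquad|\mathrm{Im}\,k|\le b .
\label{decay}
\end{equation}
Move one factor $f$ from each propagator to each of its ends. The propagator
becomes $1/(k^2+m^2)$, and a coupling $\lambda_n$ becomes
$V^{(n)}=\lambda_n\prod_{r=1}^nf(k_r^2)$. These vertices satisfy the hypotheses
of \cite{ps}. The factors $f$ on the external legs supply the normalization of
the one-particle states. Finally, (\ref{ghost}) holds with
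$\nu=Z\,\delta_{m^2}$, where $Z=\Phi(-m^2)=\langle\cosh mY\rangle>0$. This
completes the proof of the following statement.

\medskip\noindent\textbf{Theorem 2.} \textit{For any $\Theta\ne0$ and any
admissible state, the following are equivalent: the propagator is ghost free; the
theory is unitary to all orders for every real polynomial interaction; the
exponential moments (\ref{mom}) are finite. In this case the pole at $s=m^2$ is
the only singularity of the free propagator.}
\medskip

The Gaussian is extremal on the mass shell too. Each $\ell_n(\theta\tau^2)$ is an
ordinary characteristic function of $\tau$, being an average of restrictions of
$g_n$ to lines. Thus (\ref{mix}) expresses the law of $Y$ as a mixture, and
(\ref{ell}) gives
\begin{equation}
Z=\sum_nw_n\,\ell_n(-\theta m^2)\ge e^{\theta m^2/2}.
\end{equation}
The factor $e^{\theta m^2}$ in the one-loop absorptive part of \cite{ss} is
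therefore the least possible value of $Z^2$.

Unitary and non-unitary theories both occur, since by (R1) we may multiply
$\chi_*$ by any element of $\mathcal P(0)$. The factor $(1+p^2/\kappa^2)^{-1/2}$
with $\kappa>m$ gives a finite, Lorentz invariant theory with a ghost at
$s=\kappa^2$. The factor $\exp\int(e^{ip\cdot x}-1)\,d\mu(x)$, with $\mu$ uniform
on a hemisphere, gives a unitary theory with a non-Gaussian propagator. In the
second example $|\chi|$ is radial, although no translate of $\chi$ is.\\

It remains to see what is special about coherent states with a single parameter.
If $\Theta$ has a kernel, a pure state gives a sharp value to each commuting
coordinate, by Schur's lemma. Then $F=1$ along a line. For an admissible state
this would mean $F\equiv1$, contradicting (\ref{L1}). Let $\Theta$ be invertible,
so that $D=2d$, and take $\rho$ in the irreducible representation. The Plancherel
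formula for $W(p)$ and (\ref{L1}) give
\begin{equation}
\mathrm{Tr}\,\rho^2=\frac{\theta_1\cdots\theta_d}{(2\pi)^d}\int F\,d^Dp
=\prod_{i=1}^d\frac{\theta_i}{\theta}\ \sum_n(-1)^nw_n .
\label{pur}
\end{equation}
The last sum is at most one, with equality exactly when $w_n=0$ for all odd $n$.

When $\theta_d<\theta$, equality determines the state. Define
\[
b_n=\int F\,g_n\,d^Dp,\qquad
a_n=\int F\,g_n\,e^{(\theta-\theta_d)\vec p_d^{\,2}/2}\,d^Dp .
\]
By (\ref{wn}), $b_n$ is a positive multiple of $w_n$. In $a_n$ the thermal state
of the last plane has been replaced by the vacuum, so $a_n\ge0$ by (R2). We claim
that
\begin{equation}
2\theta\,b_n=(\theta+\theta_d)\,a_n+(\theta-\theta_d)\,a_{n+1}.
\label{rec}
\end{equation}
For $F=e^{-tp^2/2}$ with $t>0$ one computes
\[
b_n=\left(\frac{2\pi}{t+\theta}\right)^d\left(\frac{t-\theta}{t+\theta}\right)^n,
\qquad a_n=\frac{t+\theta}{t+\theta_d}\,b_n,
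\]
and (\ref{rec}) holds. For general radial $F$, the difference of the two sides is
the integral of $F$ against a fixed integrable radial function. That function is
orthogonal to all these Gaussians, so it is zero, which proves (\ref{rec}). If
$b_n=0$ for all odd $n$, then (\ref{rec}) forces $a_n=0$ for all $n\ge1$. Hence
$b_n=0$ for all $n\ge1$, and (\ref{cramer}) applies. We conclude:

\medskip\noindent\textbf{Theorem 3.} \textit{A pure admissible state exists if
and only if $D$ is even and $\theta_1=\dots=\theta_d$. For invertible $\Theta$,
every admissible state satisfies}
\begin{equation}
\mathrm{Tr}\,\rho^2\le\prod_{i=1}^d\frac{\theta_i}{\theta}.
\end{equation}
\textit{The bound is attained by $\rho_*$. If the $\theta_i$ are not all equal,
it is attained only by translates of $\rho_*$.}
\medskip

For equal parameters the bound is attained by every pure admissible state, and a
different argument is needed to find these states. The difficulty is that only
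the modulus of $\chi$ is constrained. Let $d\ge2$, let $\psi$ be a pure
admissible state, and suppose that $\Phi$ is analytic at the origin. By
(\ref{split}) this is true in any ghost free theory. Then $Y$, the coordinates
and $\xi$ have exponential moments of some positive order. So $\chi$ is real
analytic on $\mathbb R^D$, and $\psi$ is in the domain of each $\hat x^\mu$. The
identity $W(p+q)=W(q/2)W(p)W(q/2)$ then shows that the first derivatives of
$\chi$ are bounded.

Introduce ladder operators with $[\mathbf a_i,\mathbf a_j^\dagger]=\delta_{ij}$
and complex variables $z\in\mathbb C^d$ such that
$W=\exp(z\cdot\mathbf a^\dagger-\bar z\cdot\mathbf a)$. Then
$u\equiv|z|^2=\theta p^2/2$, and we regard $F$ as a function of $u$. Write
$\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$.
The symplectic Fourier transform, taken in the sense of tempered distributions,
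is
\[
\tilde h(z)=\pi^{-d}\int h(w)\,e^{z\cdot\bar w-\bar z\cdot w}\,d^{2d}w .
\]
It acts on multiplication and differentiation operators by
\begin{equation}
z_j\to-\bar\partial_j,\qquad\bar z_j\to\partial_j,\qquad
\partial_j\to\bar z_j,\qquad\bar\partial_j\to-z_j .
\label{rules}
\end{equation}

Purity enters through a self-duality known in radar theory \cite{sussman}, which
we recall. Moyal's orthogonality relation says that
$\pi^{-d}\int W(w)\otimes W(-w)\,d^{2d}w$ is the operator $\mathsf S$ exchanging
the two factors. Conjugating by $W(z)\otimes1$ shows that the transform of
$W(w)\otimes W(-w)$ is $[W(z)\otimes W(-z)]\,\mathsf S$. Since $\mathsf S$ fixes
$\psi\otimes\psi$, the function
\[
\fl
\chi(y+z)\,\chi(y-z)=\langle\psi\otimes\psi|\,[W(y)\otimes W(y)]\,
[W(z)\otimes W(-z)]\,|\psi\otimes\psi\rangle
\]
equals its own transform in $z$, for every $y\in\mathbb C^d$. At $y=0$ this gives
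$\tilde F=F$. We may differentiate in $y$ at $y=0$, because the derivatives of
$\chi$ are bounded. We find that the bounded real analytic functions
\begin{equation}
v_j=\bar\chi\,\partial_j\chi-\chi\,\partial_j\bar\chi,\qquad
v'_j=\bar\chi\,\bar\partial_j\chi-\chi\,\bar\partial_j\bar\chi
\end{equation}
are self-dual too. Near the origin $\chi=\sqrt F\,e^{i\sigma}$, with $\sigma$ real
and $\sigma(0)=0$. There $v_j=2iF\partial_j\sigma$ and
$v'_j=2iF\bar\partial_j\sigma$.

Now we use two kinds of rotation generators,
\begin{equation}
\mathcal A_{lj}=z_l\partial_j-\bar z_j\bar\partial_l,\qquad
\mathcal B_{ij}=\bar z_i\partial_j-\bar z_j\partial_i .
\end{equation}
Both annihilate $F$. By (\ref{rules}), the $\mathcal A_{lj}$ \textit{commute}
with the Fourier transform, while the $\mathcal B_{ij}$ \textit{anticommute} with
it. The equality of the mixed derivatives of $\sigma$ gives
\begin{equation}
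\mathcal B_{ij}\,v'_l=\mathcal A_{lj}\,v_i-\mathcal A_{li}\,v_j
\label{key}
\end{equation}
near the origin, and hence everywhere by analyticity. The left side of
(\ref{key}) changes sign under the transform and the right side does not. So both
vanish. With $\sigma_{j\bar l}=\partial_j\bar\partial_l\sigma$, this means that
near the origin
\begin{equation}
\bar z_i\,\sigma_{j\bar l}=\bar z_j\,\sigma_{i\bar l}\qquad\mbox{for all }i,j,l .
\label{rank}
\end{equation}
For $z\ne0$ the hermitian matrix $(\sigma_{j\bar l})$ therefore has rank at most
one. Take $i\ne j$, which is possible because $d\ge2$. Apply $\bar\partial_i$ to
(\ref{rank}) with $l=j$, apply $\bar\partial_j$ to it with $l=i$, and subtract.
The result is $\sigma_{i\bar i}+\sigma_{j\bar j}=0$, so the matrix is traceless.
A traceless hermitian matrix of rank at most one is zero. Thus each
$\partial_j\sigma$ is holomorphic near the origin. There are two cases.

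Suppose that some $2i\partial_j\sigma$ has a non-zero homogeneous Taylor term
$Q_n(z)$ of degree $n\ge1$. The projection
$h\to\int_0^{2\pi}h(e^{i\alpha}z)\,e^{-in\alpha}\,d\alpha/2\pi$ commutes with the
transform and preserves real analyticity. It sends $v_j$ to $Q_nF$ near the
origin, and hence everywhere. So $Q_nF$ is self-dual. By (\ref{rules}) its
transform is $Q_n(-\bar\partial)F=(-1)^nQ_n\,d^nF/du^n$. Therefore
\[
(-1)^n\frac{d^nF}{du^n}=F,\qquad
F(u)=\sum_{\omega^n=1}c_\omega\,e^{-\omega u}.
\]
Among the roots with $c_\omega\ne0$, take one with the smallest real part. If it
were not real, it and its conjugate would dominate at large $u$ and make $F$
change sign. It cannot be $-1$, since $F\le1$. So it is $1$, and no other root
occurs. Hence $F=e^{-u}$, and $\psi$ is coherent by (\ref{cramer}).

Otherwise $\sigma$ is linear, and a translation of the state removes it. Then
$\chi$ is $U(d)$ invariant near the origin, and everywhere by analyticity. So the
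ray of $\psi$ is invariant under the action of $U(d)$ on Fock space. Invariance
under the centre of $U(d)$ fixes the number $n$ of quanta. The $n$-quanta space
is irreducible, and has dimension greater than one when $n\ge1$ and $d\ge2$.
Hence the translated state is the vacuum. Together with Theorems 2 and 3, this
proves the converse of the result of \cite{ss}.

\medskip\noindent\textbf{Theorem 4.} \textit{Let $D\ge3$ and $\Theta\neq0$. A
pure state gives a Lorentz invariant and unitary theory if and only if $D$ is
even, all the $\theta_i$ are equal, and the state is a coherent state. In the
``only if'' part, unitarity may be replaced by analyticity of the propagator at
$p^2=0$.}
\medskip

The restriction on $D$ is necessary. In two dimensions every oscillator level is
admissible and satisfies (\ref{mom}).\\

Let us collect what has been found. Once two coordinates fail to commute, Lorentz
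invariance of the propagator forces the form factor to be a mixture (\ref{mix})
governed by the largest parameter alone. All graphs are then finite, and in even
dimension the Gaussian is the unique maximizer of each of them. Unitarity is a
separate requirement, equivalent to the condition (\ref{mom}) on the tails of the
state. Equality of the $\theta_i$ is needed for none of these properties. It is
exactly the condition under which the state can be pure, and above two dimensions
unitarity then leaves only the coherent states. Our statements about amplitudes
hold order by order in the coupling. They make no claim about the sum of the
perturbation series, and we have not determined the best constant in
(\ref{main}) for odd $D$.

Some neighbouring results deserve a comment. For equal $\theta_i$, formula
(\ref{mix}) is the familiar Laguerre expansion of a $U(d)$ invariant state
\cite{thang}. The point here is that its positivity survives for unequal or
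vanishing $\theta_i$, although without radial symmetry the sets
$\mathcal P(\Theta)$ do depend on the symplectic form \cite{dp}. Lieb \cite{lieb}
proved that Gaussians maximize the $L^r$ norms, $r\ge2$, of a single ambiguity
function, which is the name of $\chi$ in signal analysis. Theorem 1 concerns
products coupled by an arbitrary graph, and allows degenerate $\Theta$. Recovering
a pure state from $|\chi|$ is the radar ambiguity problem, which in general has
non-trivial multiple solutions \cite{bgj}. The proof of Theorem 4 solves it for
analytic radial $|\chi|^2$ in two or more planes. The cutting rules used in
Theorem 2 are those of \cite{ps}; what is added here is the determination of the
states of NC spacetime to which they apply, and the proof that no other
admissible state is ghost free.

\end{document}
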